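# Quenched genealogy in critical generations of a diffusive or sub-diffusive random walk in random environment on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the tree visited by a null-recurrent randomly biased walk on a Galton–Watson tree during $n$ excursions. Kagan obtained the annealed coalescence time of two vertices sampled in a critical generation when the walk is diffusive. We obtain the genealogy of a sample of any size, for almost every environment, in the whole diffusive and sub-diffusive range. The only moment hypothesis on the offspring weights is the optimal $L\log L$ condition. The limits are governed by one explicit function $\Theta$, and they hold along the full sequence when $\Theta$ is regularly varying. The volume of the range obeys a quenched functional limit theorem when the index is $2$. When the index lies in $(1,2)$, the local times do not converge in Skorokhod space.

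## 1. Introduction

### 1.1 The randomly biased walk

Under $\mathbf P$, let $\mathcal E=(\mathbb T,(V(x))_{x\in\mathbb T})$ be a real branching random walk with root $e$, $V(e)=0$, and finite generations. Vertices carry their Ulam–Harris labels. We write $|x|$ for the generation of $x$, $x_j$ for its ancestor in generation $j$, $x^*$ for its parent, $\le$ for the ancestral order and $x\wedge y$ for the last common ancestor. The first $m$ generations generate the $\sigma$-field $\mathcal F_m$. If $U$ is a function of the environment, $U^{(x)}$ is the same function of the subtree at $x$ with potential $V-V(x)$.

Give $e$ a parent $e^*$ and put the conductance $e^{-V(x)}$ on each edge $\{x^*,x\}$. The walk $(X_j)$ on this network, started at $e$, has quenched law $\mathbb P^{\mathcal E}$ and annealed law $\mathbb P$. Set
$$\psi(t)=\log\mathbf E\sum_{|x|=1}e^{-tV(x)},\qquad W_k=\sum_{|x|=k}e^{-V(x)}.$$
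The following two assumptions are in force throughout.

**Assumption 1.** $\psi$ is finite near $1$, $\psi(1)=0$ and $\psi'(1)<0$.

**Assumption 2.** $\mathbf E[W_1\log^+W_1]<\infty$.

The walk is then recurrent [LP]. Let $\kappa=\inf\{t>1:\psi(t)=0\}\in(1,\infty]$. Under further hypotheses, the walk is diffusive for $\kappa>2$ [AdR] and sub-diffusive for $\kappa\le2$ [dR].

Let $W=\lim W_k$. By Biggins' theorem [Bi, Ly], Assumption 2 gives $\mathbf EW=1$, and $\{W>0\}$ is a.s. the event that $\mathbb T$ survives. If Assumption 2 fails, then $W=0$ a.s. We put $\mathbf P^*=\mathbf P(\cdot\mid W>0)$ and
$$\mu(x)=e^{-V(x)}W^{(x)}.$$
This defines a measure of total mass $W$ on the rays of $\mathbb T$.

### 1.2 The range and earlier results

Let $\tau^n$ be the time of the $n$-th step from $e^*$ to $e$, and let $N^{(n)}_x$ count the steps from $x^*$ to $x$ up to $\tau^n$. Define
$$R^{(n)}_k=\sum_{|x|=k}\mathbf 1_{\{N_x^{(n)}\ge1\}},\qquad Z^{(n)}_k=\sum_{|x|=k}N^{(n)}_x,\qquad L^{(n)}_k=Z^{(n)}_k+Z^{(n)}_{k+1}.$$
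Thus $R_k^{(n)}$ is the number of visited vertices in generation $k$, and $L_k^{(n)}$ is the time spent there. Since $\mathbb E^{\mathcal E}Z_k^{(n)}=nW_k$, Assumption 2 is necessary for these quantities to be of order $n$ in large generations.

The closest work is Kagan's [K1]. It assumes $\kappa>2$, a moment of order $2+\delta$ for $W_1$, and a non-lattice environment. It gives an annealed functional limit theorem for $(R,Z,L)$ and the annealed limit law of the coalescence time of two vertices. For $\kappa\le2$ it announces finite-dimensional convergence of the volume. It leaves open the quenched functional theorem and, for $\kappa\le2$, both functional convergence and the genealogy.

Rousselin [Ro] found the order of the probability that an excursion reaches generation $k$. For $\kappa\in(1,\infty)$, under moment and non-lattice hypotheses, Kagan [K2] found an equivalent of this probability and the one-dimensional limit of $L$. Samples in small generations are studied in [K3].

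### 1.3 The critical generations

Let $(S_j)$ be the random walk with $S_0=0$ and $\mathbf E f(S_1)=\mathbf E\sum_{|x|=1}e^{-V(x)}f(V(x))$, taken independent of $\mathcal E$. Put $H=\sum_{j\ge0}e^{-S_j}$ and $c_\infty=\mathbf E[1/H]$. Our central object is
$$\Theta(\lambda)=\mathbf E\left[\frac{(\lambda W)^2}{(1+(H-1)\lambda W)(1+H\lambda W)}\right],\qquad\lambda>0. \tag{1.1}$$

**Theorem 1.1.** *Let $q_k=\mathbb P(R^{(1)}_k>0)$. As $k\to\infty$,*
$$\int_{q_k}^1\frac{d\lambda}{\Theta(\lambda)}\sim k,\qquad \frac{\mathbb P^{\mathcal E}(R^{(1)}_k>0)}{q_k}\to W\quad\text{in }L^1(\mathbf P).$$

The critical generations are those of order $h_n$, where
$$h_n=\frac1{n\,\Theta(1/n)},\qquad\text{and we set}\quad \Phi_n(\lambda)=\frac{\Theta(\lambda/n)}{\Theta(1/n)}.$$
Call an infinite set $\mathcal N$ of integers *admissible* if $\Phi_n$ converges along $\mathcal N$, locally uniformly on $(0,\infty)$, to some $\Phi$. Since $\Theta$ increases and $\Theta(\lambda)/\lambda^2$ decreases, every infinite set contains an admissible one. The set of all integers is admissible if and only if $\Theta$ is regularly varying at $0$ [BGT, §1.9]. In that case $\Phi(\lambda)=\lambda^\alpha$ with $\alpha\in[1,2]$, and we say that $\Theta$ *has index $\alpha$*.

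**Remark 1 (Examples).** Put $\Psi(\lambda)=\mathbf E[(\lambda W)^2/(1+\lambda W)]$. Given $H$, the integrand in (1.1) has mean
$$\frac{\Psi(H\lambda)}H-\frac{\Psi((H-1)\lambda)}{H-1}\in[0,\Psi(\lambda)].$$
Suppose that $W$ is in the domain of attraction of a stable law of index $\alpha\in(1,2]$. Then $\Psi$ has index $\alpha$ by Karamata's theorem, and dominated convergence gives
$$\Theta(\lambda)\sim\mathbf E\big[H^{\alpha-1}-(H-1)^{\alpha-1}\big]\,\Psi(\lambda)\qquad(\lambda\to0).$$

(a) If $\psi(2)<0$ and $\mathbf EW_1^2<\infty$, then $\Theta(\lambda)\sim c_0\lambda^2$, where $c_0=\mathbf EW^2$ is the constant of [K1].

(b) Let $\kappa\le2$, $\mathbf EW_1^\kappa<\infty$ and $\mathbf E\sum_{|x|=1}V(x)^-e^{-\kappa V(x)}<\infty$. By [Li, Theorem 2.2], $\mathbf P(W>t)\asymp t^{-\kappa}$, and $t^\kappa\mathbf P(W>t)$ converges in the non-lattice case. Hence $\Theta$ has index $\kappa$ in the non-lattice case, and in every case when $\kappa=2$. In the lattice case with $\kappa<2$ we have $\Theta(\lambda)\asymp\lambda^\kappa$, because
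$$\mathbf E\Big[\frac1{H(H+1)}\Big]\,\mathbf P(W>1/\lambda)\le\Theta(\lambda)\le\Psi(\lambda). \tag{1.2}$$

### 1.4 The volume of the range

Given an admissible set, define $u_a(\lambda)$ and $v_a$ by
$$\int_{u_a(\lambda)}^\lambda\frac{dt}{\Phi(t)}=a,\qquad v_a=\lim_{\lambda\to\infty}u_a(\lambda)\in(0,\infty].$$
Let $Y$ be the continuous-state branching process (CSBP) with mechanism $\Phi$. Started from $z$, its value $Y_a$ has Laplace transform $e^{-zu_a(\lambda)}$. Lemma 2.4 shows that these objects are well defined.

**Theorem 1.2.** *For $\mathbf P^*$-almost every environment, the following hold under $\mathbb P^{\mathcal E}$, with $Y_0=W$.*

(i) *Along every admissible set, in the sense of finite-dimensional distributions,*
$$\frac1n\Big(R^{(n)}_{\lfloor ah_n\rfloor},\,Z^{(n)}_{\lfloor ah_n\rfloor},\,L^{(n)}_{\lfloor ah_n\rfloor}\Big)_{a>0}\longrightarrow(c_\infty Y_a,\,Y_a,\,2Y_a)_{a>0}.$$
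*The left side converges along all integers if and only if $\Theta$ is regularly varying.*

(ii) *If $\Theta$ has index $2$, the convergence holds in $D([a,b],\mathbb R^3)$ for all $0<a<b$.*

(iii) *If $\Theta$ has index $\alpha\in(1,2)$, no subsequence of the third coordinate converges in law in $D([a,b],\mathbb R)$ with the $J_1$ topology, for any $0<a<b$. The same is true under $\mathbb P$.*

Time $0$ must be excluded, also in [K1, Theorem 1.2], because $R_0^{(n)}=1$ and $Z_0^{(n)}=n$. In the non-lattice setting of Remark 1(b), the question of functional convergence raised in [K1] therefore has a positive answer for $\kappa=2$ and a negative one for $\kappa<2$.

### 1.5 The genealogy of a sample

Fix $\ell\ge1$, $r\ge0$ and $0=a_0<a_1<\dots<a_{r+1}=b$. Let $k_j=k_j(n)$ be integers with $k_j/h_n\to a_j$ and $k_0\to\infty$, and put $K=k_{r+1}$. On $\{R_K^{(n)}>0\}$, pick $\mathcal X^1,\dots,\mathcal X^\ell$ independently and uniformly among the visited vertices of generation $K$. Let $\Pi_k$ be the partition of $\{1,\dots,\ell\}$ according to the ancestor in generation $k$.

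Fix partitions $\pi_0,\dots,\pi_r$, each at least as fine as the previous one, and let $\pi_{r+1}$ be the partition into singletons. For $B\in\pi_j$, let $d_j(B)$ be the number of blocks of $\pi_{j+1}$ inside $B$. Fix $m\ge0$ and vertices $(y_B)_{B\in\pi_0}$ in generation $m$, not necessarily distinct. Consider the event
$$A_n=\big\{R_K^{(n)}>0;\ \ \Pi_{k_j}=\pi_j\text{ for }0\le j\le r;\ \ \mathcal X^i\ge y_B\text{ for }i\in B\in\pi_0\big\}.$$
With $u_a^{(d)}$ the $d$-th derivative of $u_a$, put
$$w(\lambda)=\prod_{j=0}^r\prod_{B\in\pi_j}\Big|u^{(d_j(B))}_{a_{j+1}-a_j}\big(u_{b-a_{j+1}}(\lambda)\big)\Big|,$$
$$I=\prod_{B\in\pi_0}\mu(y_B)\int_0^\infty\frac{\lambda^{\ell-1}}{(\ell-1)!}\,e^{-Wu_b(\lambda)}\,w(\lambda)\,d\lambda .$$

**Theorem 1.3.** *For $\mathbf P^*$-almost every environment, every admissible set $\mathcal N$ and every choice of the data above,*
$$\lim_{\delta\downarrow0}\ \limsup_{n\in\mathcal N}\ \big|\mathbb P^{\mathcal E}(A_n,\ R_K^{(n)}>\delta n)-I\big|=0. \tag{1.3}$$
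*If $\Theta$ is regularly varying, or if $\Theta(\lambda)\asymp\lambda^{\alpha}$ near $0$ for some $\alpha>1$, then along $\mathcal N$*
$$\mathbb P^{\mathcal E}(A_n)\to I,\qquad \mathbb P^{\mathcal E}(R_K^{(n)}>0)\to1-e^{-Wv_b}. \tag{1.4}$$

On the scale $h_n$, this is the sample genealogy of a CSBP started from $W$, as computed by Lambert [La] for $\ell=2$ and by Johnston and Lambert [JL] in general. The limit does not depend on $k_0$, so no coalescence occurs at intermediate scales. Near the root, the remaining lineages follow independent rays of law $\mu/W$.

**Corollary 1.4 (Two vertices).** *Let $\Theta$ have index $\alpha\in(1,2]$ and let $K=\lfloor bh_n\rfloor$. Put*
$$\nu=\frac{W}{((\alpha-1)b)^{1/(\alpha-1)}},\qquad \mathcal J(a)=\int_0^1\frac{\alpha(b-a)s^{\alpha-1}}{b-as^{\alpha-1}}\,\nu e^{-\nu s}\,ds .$$
*Then $\mathbf P^*$-a.s., for $0<a<b$ and $m\ge1$,*
$$\mathbb P^{\mathcal E}\big(|\mathcal X^1\wedge\mathcal X^2|\ge ah_n\,\big|\,R_K^{(n)}>0\big)\to\frac{\mathcal J(a)}{1-e^{-\nu}},$$
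$$\mathbb P^{\mathcal E}\big(|\mathcal X^1\wedge\mathcal X^2|<m\,\big|\,R_K^{(n)}>0\big)\to\Big(1-\frac{\mathcal J(0)}{1-e^{-\nu}}\Big)\Big(1-\sum_{|y|=m}\frac{\mu(y)^2}{W^2}\Big).$$

Theorem 1.3 of [K1] is recovered by averaging (1.4) over the environment, with $\ell=2$, in case (a) of Remark 1.

**Remark 2 (One excursion).** Let $\Theta$ have index $\alpha\in(1,2]$, and sample from a single excursion conditioned to reach generation $K\to\infty$. Take $b=1$, $k_j/K\to a_j$, $k_0\to\infty$, and $\pi_0$ with a single block $B$. Then $\mathbf P^*$-a.s. the quenched probability of the corresponding event tends to
$$\frac{\mu(y_B)}{Wv_1}\int_0^\infty\frac{\lambda^{\ell-1}}{(\ell-1)!}\,w(\lambda)\,d\lambda. \tag{1.5}$$
This is the counterpart of the results of [HJR, HJP] for critical Galton–Watson trees.

We do not describe the sample on the event $\{0<R_K^{(n)}=o(n)\}$ for irregular $\Theta$. Nor do we treat weaker topologies, or $R$ alone, in Theorem 1.2(iii).

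Section 2.1 collects standard facts. Section 2.2 contains the main new step, the identity (2.6), and proves Theorem 1.1. Section 2.3 treats annealed forests, and Section 2.4 passes to a fixed environment. Sections 2.5–2.7 prove the remaining statements.

## 2. Proofs of the results

### 2.1 Preliminary results

Fix $p\in(1,2)$ with $\rho:=e^{\psi(p)}<1$. Put $m_n=\lceil5\log n/|\log\rho|\rceil$, so that $\rho^{m_n}\le n^{-5}$. The letter $C$ denotes varying constants, and $\xi$ is an independent exponential variable of mean $1$.

Let $H_{(k)}=\sum_{j\le k}e^{-S_j}$ and $\gamma_k=\mathbf E[1/H_{(k)}]$. Since $\mathbf Ee^{-(p-1)S_j}=\rho^j$ and $t\mapsto t^{p-1}$ is subadditive,
$$\mathbf EH^{p-1}<\infty,\qquad 0\le\gamma_k-c_\infty\le\mathbf E(H-H_{(k)})^{p-1}\le C\rho^k. \tag{2.1}$$
Let $H_x=\sum_{e\le y\le x}e^{V(y)-V(x)}$. The many-to-one formula and time reversal give $\mathbf E\sum_{|x|=k}e^{-V(x)}g(H_x)=\mathbf Eg(H_{(k)})$ for $g\ge0$.

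We use the branching structure of local times [AdR, Lemma 3.1]. Under $\mathbb P^{\mathcal E}$, given the local times up to generation $k$, each $x$ in generation $k$ starts $N_x$ independent excursions in its subtree. In one excursion, the variables $(N_x)_{|x|=1}$ are, given $\xi$, independent Poisson variables of means $\xi e^{-V(x)}$. The following elementary formulas are in [K1, §2.1], and they are all that we use from that paper. For $|x|=|y|$,
$$\begin{gathered}\mathbb P^{\mathcal E}(N^{(1)}_x\ge1)=e^{-V(x)}/H_x,\qquad \mathbb E^{\mathcal E}N_x^{(1)}=e^{-V(x)},\\ \mathbb E^{\mathcal E}[N^{(1)}_xN^{(1)}_y]\le2H_{x\wedge y}\,e^{V(x\wedge y)-V(x)-V(y)}.\end{gathered} \tag{2.2}$$

A *configuration* is a finite family $\mathbf i=(i_x)$ of positive integers, with mass $|\mathbf i|=\sum i_x$. Under $\mathbb P_{\mathbf i}$, each index $x$ is the root of an independent environment in which $i_x$ excursions are made. We write $\mathbb P_i$ for a single root of type $i$. The symbols $N_x,R_k,Z_k$ refer to the resulting forest, and $\mathbf N_k$ is the configuration of its positive local times in generation $k$. Then $(\mathbf N_k)$ is a multi-type branching process and $(Z_k)$ is a martingale.

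After $i$ excursions, Hölder's inequality and (2.2) give
$$\mathbb E^{\mathcal E}N_x^p\le(\mathbb E^{\mathcal E}N_x)^{2-p}(\mathbb E^{\mathcal E}N_x^2)^{p-1}\le ie^{-V(x)}\big(2H_x+ie^{-V(x)}\big)^{p-1}.$$
Therefore
$$\mathbb E_i\sum_{|x|=k}N_x^p\le Ci+i^p\rho^k. \tag{2.3}$$
We also use the von Bahr–Esseen inequality [BE]: $E|\sum\zeta_j|^p\le2\sum E|\zeta_j|^p$ for independent centred variables $\zeta_j$.

### 2.2 Proof of Theorem 1.1

Let $f_h(s)=s/(1+hs)$, so that $f_h\circ f_1=f_{h+1}$. For $\varepsilon\in(0,1]$ put
$$\beta_k=1-\mathbb E^{\mathcal E}\big[(1-\varepsilon)^{Z_k^{(1)}}\big],\qquad q_k=\mathbf E\beta_k,\qquad Q_k=\mathbf Ef_{H-1}(\beta_k).$$
The case $\varepsilon=1$ gives the $q_k$ of Theorem 1.1. By the branching structure, $\beta_0=\varepsilon$ and
$$\beta_{k+1}=f_1(s_k),\qquad s_k=\sum_{|x|=1}e^{-V(x)}\beta_k^{(x)}. \tag{2.4}$$
Electrically, $f_{H-1}$ adds a resistance $H-1$ in series. This correction will make the increments of $Q_k$ computable.

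In the next lemma, the comparison (i) goes back to Hu and Shi [HS]. Part (iii) is a uniform $L^1$ version of a result of Rousselin [Ro].

**Lemma 2.1.**

(i) *For every convex Lipschitz function $\chi$ on $[0,\infty)$,*
$$\mathbf E\chi(\beta_k/q_k)\le\mathbf E\chi(W),\qquad \mathbf E\chi(s_k/q_k)\le\mathbf E\chi(W).$$
*In particular, the family $(\beta_k/q_k)_{k,\varepsilon}$ is uniformly integrable.*

(ii) *We have $q_k\le\min(\varepsilon,\frac1{k+1})$. The ratios $q_{k+1}/q_k$ and $Q_k/q_k$ tend to $1$ as $q_k\to0$, uniformly in $(k,\varepsilon)$.*

(iii) *$\sup_\varepsilon\mathbf E|\beta_k/q_k-W|\to0$ as $k\to\infty$.*

*Proof.* (i) For $\beta_0$ this is Jensen's inequality. Suppose the bound holds for $\beta_k$. Condition on $\mathcal F_1$ and replace the variables $\beta^{(x)}_k/q_k$ by $W^{(x)}$, one at a time. This gives the bound for $s_k$.

Now let $U=f_1(s_k)/q_{k+1}$ and $U'=s_k/q_k$. The difference $U'-U$ has the sign of $s_k-s^*$, where $s^*=q_k/q_{k+1}-1$. The right derivative $\chi'(U)$ is a nondecreasing function of $s_k$; call $c$ its value at $s^*$. Then
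$$\chi(U')-\chi(U)\ge\chi'(U)(U'-U)\ge c(U'-U).$$
The last term is centred, so the bound holds for $\beta_{k+1}$.

(ii) Jensen's inequality gives $q_{k+1}\le f_1(q_k)$, hence the first claim. The function $s-f_h(s)$ is convex. So (i) gives
$$0\le q_k-q_{k+1}\le\mathbf E[q_kW-f_1(q_kW)],\qquad 0\le q_k-Q_k\le\mathbf E[q_kW-f_{H-1}(q_kW)].$$
Both bounds are $o(q_k)$ by dominated convergence.

(iii) Let $\zeta=\beta_k/q_k-W$ and $\eta>0$. By uniform integrability, $\zeta=\zeta'+\zeta''$ with $\zeta'$ centred, $|\zeta'|\le C_\eta$ and $\mathbf E|\zeta''|\le\eta$. The von Bahr–Esseen inequality, applied given $\mathcal F_j$, yields
$$\mathbf E\Big|\frac1{q_k}\sum_{|x|=j}e^{-V(x)}\beta_k^{(x)}-W\Big|\le\eta+C_\eta(2\rho^j)^{1/p}.$$
By (2.4), the variable $\sum_{|x|=j}e^{-V(x)}\beta_k^{(x)}-\beta_{k+j}$ is nonnegative. Its mean $q_k-q_{k+j}$ is $o(q_k)$ for fixed $j$. Let $k\to\infty$, then $j\to\infty$, then $\eta\to0$. ∎

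**Proposition 2.2.** *As $k\to\infty$, uniformly in $\varepsilon\in(0,1]$,*
$$Q_k-Q_{k+1}\sim\Theta(q_k),\qquad\int_{Q_{k+1}}^{Q_k}\frac{dt}{\Theta(t)}\to1. \tag{2.5}$$

*Proof.* Let $\beta\ge0$ be an integrable function of the environment. Put $s=\sum_{|x|=1}e^{-V(x)}\beta^{(x)}$ and $\varphi_\beta(t)=1-\mathbf Ee^{-t\beta}$. The variable $H-1$ is the product of $e^{-S_1}$ and an independent copy of $H$. Also $f_h(cs)=cf_{hc}(s)$. Hence
$$\mathbf Ef_{H-1}(\beta)=\mathbf E\sum_{|x|=1}e^{-V(x)}f_{He^{-V(x)}}(\beta^{(x)})=\mathbf E\sum_{|x|=1}f_H\big(e^{-V(x)}\beta^{(x)}\big).$$
Write $f_h(t)=h^{-1}E[1-e^{-\xi ht}]$ and integrate over the independent subtrees. We obtain
$$\mathbf Ef_{H-1}(\beta)-\mathbf Ef_H(s)=\mathbf E\Big[\frac1H\,\Delta\Big(\big(\varphi_\beta(\xi He^{-V(x)})\big)_{|x|=1}\Big)\Big], \tag{2.6}$$
where, for a finite family $\mathbf t$ in $[0,1]$,
$$\Delta(\mathbf t)=\sum_it_i-1+\prod_i(1-t_i)=\sum_it_i\Big(1-\prod_{j<i}(1-t_j)\Big).$$
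For $\beta=\beta_k$, the left side of (2.6) is $Q_k-Q_{k+1}$. For $\beta=\lambda W$ we have $s=\lambda W$, and the left side is $\Theta(\lambda)$.

The last expression for $\Delta$ shows that it is nondecreasing in each coordinate. It also gives $\Delta(c\mathbf t)\ge c^2\Delta(\mathbf t)$ for $c\in[0,1]$, because $1-\prod(1-ct_j)$ is concave in $c$. So the first claim follows if $\varphi_{\beta_k/q_k}(t)/\varphi_W(t)\to1$ uniformly in $t>0$ and $\varepsilon$.

This ratio is at least $1$ by Lemma 2.1(i). For $t\le T$, concavity of $\varphi_W$ bounds it by
$$1+\frac{T}{\varphi_W(T)}\,\mathbf E|\beta_k/q_k-W|.$$
For $t>T$ it is at most $\mathbf P(\mathbb T\text{ reaches generation }k)/\varphi_W(T)$. Here the numerator tends to $\mathbf P(W>0)$ as $k\to\infty$, and so does the denominator as $T\to\infty$. With Lemma 2.1(iii), this proves the first claim.

The second claim follows from Lemma 2.1(ii), since $\Theta(ct)/\Theta(t)$ always lies between $1$ and $c^2$. ∎

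*Proof of Theorem 1.1.* Take $\varepsilon=1$. Summing (2.5) gives $\int_{Q_k}^1dt/\Theta(t)\sim k$. Moreover,
$$\int_{Q_k}^{q_k}\frac{dt}{\Theta(t)}=o\Big(\frac{Q_k}{\Theta(Q_k)}\Big),\qquad \int_{Q_k}^{2Q_k}\frac{dt}{\Theta(t)}\ge\frac{Q_k}{4\Theta(Q_k)}.$$
So $Q_k$ may be replaced by $q_k$. The $L^1$ statement is Lemma 2.1(iii). ∎

We record one more consequence of (2.6). Since $\varphi_W(t)\le t$ and $\Delta(\mathbf t)\le\min(\sum t_i,(\sum t_i)^2)$,
$$\frac{\Theta(\lambda)}\lambda\le\mathbf E\big[\xi W_1\min(1,\lambda\xi HW_1)\big]\le C\lambda^{(p-1)/2}+\mathbf E\big[W_1;\,W_1>\lambda^{-1/2}\big].$$
By Assumption 2, this is $o(1/|\log\lambda|)$ as $\lambda\to0$. Also $\Theta(1/n)\ge\Theta(1)/n^2$. Hence
$$m_n=o(h_n),\qquad h_n\le Cn. \tag{2.7}$$

### 2.3 Forests with small initial types

**Lemma 2.3.** *Fix $M>0$. Uniformly over $|\mathbf i|\le Mn$ and $k\ge2m_n$,*
$$\mathbb E_{\mathbf i}|R_k-c_\infty Z_k|=o(n).$$
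*If $\mathbf EW_1^p<\infty$, the bound is $O(n^{1-c})$ for some $c>0$.*

*Proof.* Let $j\le m_n$. For each of the $Z_{k-j}$ excursions started in generation $k-j$, count the vertices that it visits in generation $k$. Let $\widetilde R$ be the sum of these counts. Then $\widetilde R\ge R_k$ and $\mathbb E_{\mathbf i}\widetilde R=\gamma_j|\mathbf i|$. From (2.2) and $1-(1-t)^i\ge it-(it)^p$ we get
$$\mathbb E_{\mathbf i}R_k\ge\gamma_k|\mathbf i|-|\mathbf i|^p\rho^k.$$
So (2.1) gives $\mathbb E_{\mathbf i}(\widetilde R-R_k)\le C(1+n\rho^j)$.

The variable $\widetilde R-\gamma_jZ_k$ is the sum, over the same excursions, of copies of the $\mathbb P$-centred variable $\zeta=R_j^{(1)}-\gamma_jZ^{(1)}_j$. Given $\mathbf N_{k-j}$, the groups of copies attached to different vertices are independent. Write $\zeta=\zeta'+\zeta''$ with $\zeta'$ centred. For $\zeta'$, use Minkowski's inequality within each group, von Bahr–Esseen across groups, and then (2.3). This gives
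$$\mathbb E_{\mathbf i}|R_k-c_\infty Z_k|\le C\big(1+n\rho^j+n\|\zeta''\|_1+n^{1/p}\|\zeta'\|_p\big).$$
For the first claim, fix $j$ large and choose $\zeta'$ bounded with $\|\zeta''\|_1$ small.

Suppose now that $\mathbf EW_1^p<\infty$. Given $\mathcal E$, the variable $Z_1^{(1)}$ is geometric with mean $W_1$, so it belongs to $L^p$. Minkowski's inequality, applied generation by generation, gives $\|\zeta\|_p\le\|Z_j^{(1)}\|_p\le\|Z_1^{(1)}\|_p^j$. Take $\zeta''=0$ and $j=\lfloor c'\log n\rfloor$ with $c'$ small. ∎

From now on, $n\to\infty$ along an admissible set. For functions $g_n$ on the positive integers, write $g_n(i)\simeq w$ if
$$\frac n{i_n}\,g_n(i_n)\to w\qquad\text{whenever }1\le i_n=o(n).$$
The convergence is then uniform over $1\le i\le\eta_nn$, for any $\eta_n\to0$. Call a sequence of configurations a *dust of mass $z$* if $|\mathbf i^n|/n\to z$ and $\max\mathbf i^n=o(n)$.

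**Lemma 2.4.** *Let $k=k(n)$ satisfy $k/h_n\to a\ge0$. Let $U=Z_k/n$ or, if $a>0$, $U=R_k/(c_\infty n)$. For $\lambda,\eta>0$ and $d\ge1$,*
$$\mathbb E_i[1-e^{-\lambda U}]\simeq u_a(\lambda),\qquad\mathbb E_i[U^de^{-\lambda U}]\simeq|u_a^{(d)}(\lambda)|,\qquad\mathbb P_i(\max\mathbf N_k>\eta n)\simeq0 .$$

*Proof.* The third claim follows from (2.3) and Markov's inequality.

Take $\varepsilon=1-e^{-\lambda/n}$ in Section 2.2. By Lemma 2.1(ii), $nQ_j\to\lambda$ for every fixed $j$. Sum (2.5) from $\min(j,k)$ to $k-1$, let $n\to\infty$, and then let $j\to\infty$. We get
$$\int_{nQ_k}^\lambda\frac{dt}{\Phi_n(t)}=\frac1{h_n}\int_{Q_k}^{\lambda/n}\frac{dt}{\Theta(t)}\to a.$$
Thus $nq_k\sim nQ_k\to u_a(\lambda)$, provided $a<\int_0^\lambda dt/\Phi(t)$.

This restriction is void. Indeed, $nq_k=n\mathbb E_1[1-e^{-\lambda Z_k/n}]$ is concave in $\lambda$ and vanishes at $0$. So for $\lambda<\lambda'$ and small $a$ we have $u_a(\lambda)/\lambda\ge u_a(\lambda')/\lambda'$. Differentiating at $a=0$ shows that $\Phi(\lambda)/\lambda$ is nondecreasing. Hence $\int_0^\lambda dt/\Phi(t)=\infty$.

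The functions $u_a$ are therefore limits of Bernstein functions. They form a semigroup and satisfy $u_a(\lambda)\le\lambda$, so they define a CSBP.

For $U=Z_k/n$ we have $\mathbb E_i[1-e^{-\lambda U}]=\mathbf E[1-(1-\beta_k)^i]$. This differs from $iq_k$ by at most $\mathbf E[i\beta_k\min(1,i\beta_k)]$. Since $n\beta_k$ is uniformly integrable, the error is $o(i/n)$ when $i=o(n)$. This proves the first claim for $Z$.

Apply Lemma 2.3 to $\lfloor n/i_n\rfloor$ roots of type $i_n$. It shows that $(\mathbb E_{i_n}e^{-\lambda U})^{\lfloor n/i_n\rfloor}$ has the same limit for both choices of $U$. This proves the first claim for $R$.

Finally, the functions $\frac n{i_n}\mathbb E_{i_n}[1-e^{-\lambda U}]$ are holomorphic on $\{\Re\lambda>0\}$ and bounded there by $|\lambda|/c_\infty$. By Vitali's theorem their derivatives converge, which is the second claim. ∎

Start from a dust of mass $z$, and let $k_j/h_n\to a_j\ge0$ for finitely many $j$. Then, in law,
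$$(Z_{k_j}/n)_j\to(Y_{a_j})_j\ \text{ with }Y_0=z,\qquad \max\mathbf N_{k_j}/n\to0. \tag{2.8}$$
For one time, this follows from Lemma 2.4 and the independence of the roots. By Skorokhod's representation theorem, the configuration reached at that time may be taken to be almost surely a dust. The Markov property and induction give the general case.

### 2.4 From the annealed to the quenched law

Restarting the walk at a polylogarithmic generation is an idea of [AdR]. We combine it with a truncation and a concentration inequality.

**Lemma 2.5.** *For almost every environment, $\max_{|y|=j}\mu(y)\to0$. Moreover, in $\mathbb P^{\mathcal E}$-probability,*
$$\frac1n\sum_{|x|=m_n,\ x\ge y}N^{(n)}_x\to\mu(y)\quad\text{for every }y\in\mathbb T,\qquad\frac1n\max_{|x|=m_n}N_x^{(n)}\to0 .$$

*Proof.* The maximum of $\mu$ over generation $j$ is nonincreasing in $j$. It exceeds $t>0$ with probability at most $t^{-1}\mathbf E[W;\,e^{-S_j}W>t]$, which tends to $0$. This proves the first assertion.

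Fix $\eta>0$ with $e^{3\eta m_n}=O(n)$. For an integer $T\ge1$, call $x$ *good* if
$$H_{x_j}\le Te^{\eta j}\ \text{ for }j\le|x|,\qquad W_1^{(x_j)}\le Te^{\eta j}\ \text{ for }j<|x|,$$
and *bad* otherwise. Let $M_m$ be the sum of $e^{-V(x)}$ over bad vertices of generation $m$. Children of bad vertices are bad, so $(M_m)$ is a submartingale. Also
$$\mathbf EM_m\le\sum_{j\ge0}\Big(\mathbf P(H>Te^{\eta j})+\mathbf E[W_1;\,W_1>Te^{\eta j}]\Big).$$
By (2.1) and Assumption 2, the right side tends to $0$ as $T\to\infty$. Doob's inequality and monotonicity in $T$ show that $\sup_mM_m\to0$ a.s. as $T\to\infty$.

Let $G_m$ be the sum of $N_x^{(1)}$ over good vertices of generation $m$. Use (2.2) and sort the pairs of vertices by their last common ancestor $z$:
$$\mathbb EG_m^2\le2Te^{\eta m}+2\sum_{j<m}\mathbf E\sum_{|z|=j}e^{-V(z)}H_z\,(W_1^{(z)})^2\,\mathbf 1_{\{\max(H_z,W_1^{(z)})\le Te^{\eta j}\}}\le CT^2e^{2\eta m}.$$
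Hence $\sum_me^{-3\eta m}\mathbb E^{\mathcal E}G_m^2<\infty$ a.s., and so $\mathbb E^{\mathcal E}G_{m_n}^2=o(n)$.

The $n$ excursions are i.i.d. under $\mathbb P^{\mathcal E}$. By Chebyshev's inequality, the good part of $\frac1n\sum_{|x|=m_n,\,x\ge y}N_x^{(n)}$ differs from its quenched mean by $o(1)$ in probability. The bad part has quenched mean at most $\sup_mM_m$. The total quenched mean tends to $\mu(y)$. Letting $T\to\infty$ proves the first limit.

For the second limit, bound the maximum by the largest of these sums over $|y|=j$, and let $j\to\infty$. ∎

Put $\widehat{\mathbb P}_n=\mathbb P(\cdot\mid\mathcal F_{m_n})$. Under this law, the local times up to generation $m_n$ have their quenched law. Given them, the forest above generation $m_n$ has law $\mathbb P_{\mathbf N_{m_n}}$. By Lemma 2.5, for almost every environment, $\mathbf N_{m_n}$ is a dust of mass $W$ in probability. Limit theorems valid for every such dust therefore hold under $\widehat{\mathbb P}_n$. The shift by $m_n$ is negligible by (2.7).

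**Lemma 2.6.** *Let $\mathfrak F_n$ be a deterministic set of at most $n^C$ measurable functions of $(N_x^{(n)})_x$ with values in $[0,1]$. Then almost surely*
$$\max_{F\in\mathfrak F_n}\big|\mathbb E^{\mathcal E}F-\widehat{\mathbb E}_nF\big|\to0.$$

*Proof.* Given $\mathcal F_{m_n}$, the quantity $\mathbb E^{\mathcal E}F$ is a function of the independent environments rooted in generation $m_n$. Changing the one at $y$ does not affect the walk before it hits $y$. So it changes $\mathbb E^{\mathcal E}F$ by at most $\min(1,ne^{-V(y)})$.

Let $\sigma_n$ be the sum of the squares of these bounds. McDiarmid's inequality [McD] gives
$$\mathbf P\big(|\mathbb E^{\mathcal E}F-\widehat{\mathbb E}_nF|>t\,\big|\,\mathcal F_{m_n}\big)\le2e^{-2t^2/\sigma_n}.$$
Since $\mathbf E\sigma_n\le n^p\rho^{m_n}\le n^{-3}$, we have $\mathbf P(\sigma_n>1/n)\le n^{-2}$. A union bound and the Borel–Cantelli lemma finish the proof. ∎

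We apply this lemma to countably many families, each indexed by finitely many integer parameters in $[0,n^2]$. By (2.7), this range eventually contains all generations under consideration. The exceptional set of environments thus depends neither on the times $a_j$ nor on the admissible set.

### 2.5 Proof of Theorem 1.2

**Part (i).** Under $\widehat{\mathbb P}_n$, the convergence follows from (2.8), Lemma 2.3 and $L_k=Z_k+Z_{k+1}$. Lemma 2.6, applied to joint Laplace transforms with rational arguments, transfers it to $\mathbb P^{\mathcal E}$.

When $W>0$, the law of $Y$ determines $\Phi$. So convergence along all integers holds exactly when all subsequential limits of $\Phi_n$ coincide, that is, when $\Theta$ is regularly varying.

**Part (ii).** It suffices to prove the convergence from a dust of mass $z$. Lemma 2.6 then applies to a countable convergence-determining family of functions on each space $D([1/M,M],\mathbb R^3)$. Here $Y$ is a Feller diffusion. By (1.2), $\mathbf EW^p<\infty$, and hence $\mathbf EW_1^p<\infty$.

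*Step 1: tightness of $Z$.* We follow an idea of Aldous [Al]. For fixed $a$, the variables $Z_{\lfloor ah_n\rfloor}/n$ converge in law and their means converge to $EY_a=z$. So they are uniformly integrable. Apply Doob's inequality to the submartingale $(|Z_k-Z_{\lfloor ah_n\rfloor}|/n-\eta/2)_+$:
$$\limsup_n\mathbb P_{\mathbf i^n}\Big(\max_{\lfloor ah_n\rfloor\le k\le(a+t)h_n}|Z_k-Z_{\lfloor ah_n\rfloor}|>\eta n\Big)\le\frac2\eta E\big(|Y_{a+t}-Y_a|-\tfrac\eta2\big)_+\le Ct^2. \tag{2.9}$$
The last bound comes from $E(Y_{a+t}-Y_a)^4=O(t^2)$. The constant depends only on $\eta$ and on upper bounds for $z,a,t$. Summing (2.9) over a mesh of size $t$ proves $C$-tightness. This settles $Z$ and $L$.

*Step 2: the range on a short interval.* We claim that for $z\le M$ and $0<t\le1$,
$$\limsup_n\mathbb P_{\mathbf i^n}\Big(\max_{th_n/2\le k\le3th_n}|R_k-c_\infty Z_k|>\eta n\Big)\le C_{\eta,M}\,t^2. \tag{2.10}$$
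With $c$ from Lemma 2.3, put $J_0=\lceil4/c\rceil$, $\delta=\min(\frac12,\frac\eta{4J_0})$ and $J=\lceil M/\delta\rceil$. Split the roots into $J$ dusts of mass $z/J\le\delta$. They generate independent subforests. By (2.9), each subforest satisfies $Z_k\le3\delta n$ for all $k\le3th_n$, outside an event of probability at most $Ct^2+o(1)$.

Say that a subforest *deviates at $k$* if its value of $|R_k-c_\infty Z_k|$ exceeds $n^{1-c/2}$. For $k\ge2m_n$ this has probability $O(n^{-c/2})$. By independence, the probability that $J_0$ subforests deviate at a common $k\in[2m_n,3h_n]$ is $O(h_nn^{-2})=o(1)$.

Outside these two events, the bound $|R_k-c_\infty Z_k|\le Z_k$ shows that the total error is at most $Jn^{1-c/2}+3J_0\delta n$. This is less than $\eta n$ for large $n$, which proves (2.10).

*Step 3: conclusion.* We have $\sup_kZ_k\le Mn$ outside an event of probability at most $z/M+o(1)$. Let $t<\min(a,1)$. Apply the Markov property, (2.8) and (2.10) at the generations $\lfloor jth_n\rfloor$, $0\le j\le b/t$. The resulting intervals cover $[ah_n,bh_n]$, so
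$$\limsup_n\mathbb P_{\mathbf i^n}\Big(\max_{\lfloor ah_n\rfloor\le k\le bh_n}|R_k-c_\infty Z_k|>\eta n\Big)\le\frac zM+C_{\eta,M}(b+1)t .$$
Let $t\to0$ and then $M\to\infty$.

**Part (iii).** Put $D_k=Z^{(n)}_{k+1}-Z^{(n)}_k$. Burkholder's inequality [Bu, Theorem 3.1] states that the square function of a nonnegative martingale of mean $z$ exceeds $T$ with probability at most $3z/T$. Apply it under $\widehat{\mathbb P}_n$ and use Lemma 2.6. For every integer $T\ge1$ we get
$$\limsup_n\mathbb P^{\mathcal E}\Big(\sum_{k\ge m_n}D_k^2>T^2n^2\Big)\le\frac{3W}T. \tag{2.11}$$

Suppose that the third coordinate converges in $D([a,b],\mathbb R)$ along a subsequence. By (i), the limit has the law of $2Y$. As $\alpha\in(1,2)$, there are $\eta,c>0$ such that $2Y$ has a jump larger than $3\eta$ in $(a,b)$ with probability greater than $c$.

Under $J_1$ convergence, a jump of the limit is approximated by a single jump, and all other jumps at times converging to the same point vanish [JS, Proposition VI.2.1]. Fix an integer $J$. For large $n$, with probability at least $c$, there is then a generation $k\in[ah_n,bh_n]$ with
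$$|L_k-L_{k-1}|>3\eta n,\qquad\sum_{0<|l-k|\le J}|L_l-L_{l-1}|\le\eta n/2 .$$
Now $L_l-L_{l-1}=D_l+D_{l-1}$. So $|D_k|$ or $|D_{k-1}|$ exceeds $3\eta n/2$. In the first case, $|D_l|\ge\eta n$ for $k\le l\le k+J$. In the second case, the same holds for $k-1-J\le l\le k-1$.

Thus $\sum_{l\ge m_n}D_l^2\ge J\eta^2n^2$ with probability at least $c$. For large $J$ this contradicts (2.11). Under $\mathbb P$ the argument is the same, with $3/T$ on the right of (2.11). ∎

### 2.6 Proof of Theorem 1.3

As in the Poissonization method of [JL], we first count tuples with an exponential weight. Fix $\lambda>0$ and put $\theta_j=u_{b-a_j}(\lambda)$.

**Step 1: a product estimate.** Let $g_n$ take values in $[0,1]$, with $g_n\simeq\theta>0$. Let $g^1_n,\dots,g^d_n\ge0$ satisfy $g_n^l\simeq w_l$. Put
$$\Sigma_n(\mathbf i)=\sum_{x^1,\dots,x^d\text{ distinct}}\ \prod_{l=1}^dg_n^l(i_{x^l})\prod_{x\notin\{x^1,\dots,x^d\}}\big(1-g_n(i_x)\big).$$
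If $\max\mathbf i^n=o(n)$ and $z_n=|\mathbf i^n|/n$, we claim that
$$\Sigma_n(\mathbf i^n)=w_1\cdots w_d\,z_n^d\,e^{-\theta z_n}+o(z_n). \tag{2.12}$$
If $z_n\to\infty$, both $\Sigma_n(\mathbf i^n)$ and the main term are $O(z_n^de^{-\theta z_n/2})$. If $z_n$ is bounded, then uniformly in the indices, $g_n^l(i_x)=(w_l+o(1))i_x/n$ and the last product is $e^{-\theta z_n}+o(1)$. The sum of $\prod_l(i_{x^l}/n)$ over distinct indices is $z_n^d+o(z_n)$. Passing to subsequences gives (2.12) in general.

Equivalently, for each $\eta>0$ there is $\eta'>0$ such that, for large $n$, the error in (2.12) is at most $\eta|\mathbf i|/n$ whenever $\max\mathbf i\le\eta'n$.

**Step 2: the descendants of one vertex.** Let $0\le j\le r$ and $B\in\pi_j$. Under $\mathbb P_i$, regard the root as a vertex of generation $k_j$. Let $\bar R$ be the number of its visited descendants in generation $K$, divided by $c_\infty n$.

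Count the $B$-indexed tuples of these descendants whose partition in generation $k_l$ is $\pi_l|_B$ for all $j<l\le r$. Let $\mathcal C_{j,B}$ be this count divided by $(c_\infty n)^{|B|}$. Since $\mathcal C_{j,B}\le\bar R^{|B|}$, the variable $\mathcal C_{j,B}e^{-\lambda\bar R}$ is bounded by a constant.

Let $w_{j,B}$ be the product of the factors of $w(\lambda)$ indexed by $l\ge j$ and by blocks of $\pi_l$ contained in $B$. We claim that
$$\mathbb E_i\big[\mathcal C_{j,B}\,e^{-\lambda\bar R}\big]\simeq w_{j,B}. \tag{2.13}$$
For $j=r$ we have $\mathcal C_{r,B}=\bar R^{|B|}$, and this is Lemma 2.4.

Suppose (2.13) holds at level $j+1$. Let $B_1,\dots,B_d$ be the blocks of $\pi_{j+1}$ in $B$, and put $k=k_{j+1}-k_j$. By the branching property, the conditional expectation of $\mathcal C_{j,B}e^{-\lambda\bar R}$ given $\mathbf N_k$ has the form $\Sigma_n(\mathbf N_k)$. Here $w_l=w_{j+1,B_l}$ by induction, and $\theta=\theta_{j+1}$ by Lemma 2.4. Step 1 gives
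$$\Big|\mathbb E_i\big[\mathcal C_{j,B}e^{-\lambda\bar R}\big]-w_1\cdots w_d\,\mathbb E_i\big[(Z_k/n)^de^{-\theta_{j+1}Z_k/n}\big]\Big|\le\eta\,\frac in+C\,\mathbb P_i(\max\mathbf N_k>\eta'n).$$
Since $\eta$ is arbitrary, Lemma 2.4 yields (2.13) at level $j$.

**Step 3: the first generations.** Now let $\bar R=R_K^{(n)}/(c_\infty n)$. We show that
$$\widehat{\mathbb E}_n\big[\bar R^\ell e^{-\lambda\bar R}\mathbf 1_{A_n}\big]\to e^{-Wu_b(\lambda)}\,w(\lambda)\prod_{B\in\pi_0}\mu(y_B). \tag{2.14}$$

Suppose first that $k_0\ge m_n$. By (2.8) with $a=0$, the two limits of Lemma 2.5 also hold in generation $k_0$, in $\widehat{\mathbb P}_n$-probability. The factor $\bar R^\ell$ turns the sampling probability into a normalized count of tuples. So the conditional expectation given generation $k_0$ is a sum like $\Sigma_n$, with one index for each $B\in\pi_0$, restricted to descendants of $y_B$. By (2.13) and the proof of (2.12), it converges in probability to
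$$e^{-\theta_0W}\prod_{B\in\pi_0}\mu(y_B)\,w_{0,B}.$$
It is bounded, so (2.14) follows.

For general $k_0$, let $k_0'=\max(k_0,m_n)$ and fix an integer $j$. For large $n$, replacing $k_0$ by $k_0'$ changes the event $A_n$ only if two blocks of $\Pi_{k_0'}$ have the same ancestor in generation $j$. Apply the case already proved with $r=0$ and $m=j$. It bounds the limiting weighted probability of this event by $C\sum_{|y|=j}\mu(y)^2$, with $C$ independent of $j$. This tends to $0$ as $j\to\infty$, by Lemma 2.5.

**Step 4: removing the weight.** Let $\Gamma$ be an independent gamma variable with shape $\ell$. Integrate (2.14) over $[1/T,T]$ against $\lambda^{\ell-1}d\lambda/(\ell-1)!$. Bounded convergence gives
$$\widehat{\mathbb P}_n\big(A_n,\ \Gamma/T\le\bar R\le T\Gamma\big)\to I_T,$$
where $I_T$ is $I$ with the integral restricted to $[1/T,T]$. Since $\bar R\to Y_b$ in law, the portmanteau theorem gives
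$$\limsup_n\big|\widehat{\mathbb P}_n(A_n,\ \bar R>\delta)-I_T\big|\le P(Y_b\ge T\Gamma)+P\big(0<Y_b\le\max(\delta,\Gamma/T)\big).$$
Let $T\to\infty$ and then $\delta\to0$. This proves (1.3) under $\widehat{\mathbb P}_n$. To pass to $\mathbb P^{\mathcal E}$, apply Lemma 2.6 to the conditional probabilities of $A_n\cap\{R_K^{(n)}>t\}$ given the local times, with $t$ an integer.

**Step 5: removing $\delta$.** It suffices to show that
$$\mathbb P^{\mathcal E}(\bar R>0)\to P(Y_b>0)=1-e^{-Wv_b}. \tag{2.15}$$
Indeed, this gives $\lim_{\delta\to0}\limsup_n\mathbb P^{\mathcal E}(0<\bar R\le\delta)=0$, so that (1.3) implies (1.4).

If $\Theta$ has index $1$, then $Y_b=We^{-b}>0$ and (2.15) is immediate. In the remaining cases there are $c>0$ and $\alpha'>1$ with $\Phi_n(t)\ge ct^{\alpha'}$ for $1\le t\le n$. For regularly varying $\Theta$, this is Potter's bound [BGT, Theorem 1.5.6].

Take $\varepsilon=1$ and $k=K-m_n$. Theorem 1.1 gives $\int_{nq_k}^ndt/\Phi_n(t)\to b$, so $nq_k\to v_b<\infty$ by dominated convergence. Uniform integrability of $n\beta_k$ then gives $\mathbb P_i(Z_k>0)\simeq v_b$, as in Lemma 2.4. This proves (2.15) under $\widehat{\mathbb P}_n$, and Lemma 2.6 transfers it to $\mathbb P^{\mathcal E}$. ∎

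### 2.7 Proofs of Corollary 1.4 and (1.5)

For $\Phi(\lambda)=\lambda^\alpha$ with $\alpha>1$,
$$u_t(\lambda)=\big(\lambda^{1-\alpha}+(\alpha-1)t\big)^{-1/(\alpha-1)},\qquad\frac{\lambda|u_t''(\lambda)|}{u_t'(\lambda)}=\frac{\alpha(\alpha-1)t}{\lambda^{1-\alpha}+(\alpha-1)t}.$$
In particular $\nu=Wv_b$. Take $\ell=2$, $m=0$, $r=1$, $a_1=a$ and $\pi_0=\pi_1=\{\{1,2\}\}$. The chain rule gives
$$I=\int_0^\infty\frac{\lambda|u_{b-a}''(\lambda)|}{u_{b-a}'(\lambda)}\,We^{-Wu_b(\lambda)}\,u_b'(\lambda)\,d\lambda .$$
The substitution $u_b(\lambda)=sv_b$ turns this into $\mathcal J(a)$. With $r=0$, the same computation gives $\mathcal J(0)$.

The event that $\Pi_{k_0}$ has two blocks therefore has limiting probability $1-e^{-\nu}-\mathcal J(0)$. By (1.4), on this event the two ancestors in generation $m$ are asymptotically independent with law $\mu/W$. Corollary 1.4 follows.

For (1.5), fix $t>0$ and choose $n=n(K)$ with $K/h_n\to t$. This is possible because $h_n\to\infty$ and $h_{n+1}/h_n\to1$. Put $\sigma=t^{-1/(\alpha-1)}$, so that $u_{ta}(\sigma\lambda)=\sigma u_a(\lambda)$. By (1.4) and a change of variable, the probability of the event for $n$ excursions, given $R_K^{(n)}>0$, tends to
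$$\frac{\sigma\mu(y_B)}{1-e^{-\sigma Wv_1}}\int_0^\infty\frac{\lambda^{\ell-1}}{(\ell-1)!}\,e^{-\sigma Wu_1(\lambda)}\,w(\lambda)\,d\lambda .$$
The number of excursions reaching generation $K$ is binomial. By (1.4), it converges to a Poisson variable of mean $\sigma Wv_1$. Given that it is positive, it equals $1$ with limiting probability $1-O(\sigma)$. Given that it equals $1$, the sample has exactly the law considered in Remark 2. Letting $\sigma\to0$ proves (1.5). ∎
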